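\documentclass[a4paper,11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\TwoR}{\ensuremath{\mathrm{2R}}}
\newcommand{\ThreeR}{\ensuremath{\mathrm{3R}}}

\title{A Short Analysis of Round Robin\\ for Stochastic Score Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Stochastic Score Classification (SSC), there are $n$ independent tests with known costs and success probabilities. One has to find out, at minimum expected cost, which of $B$ given intervals contains the number of successes. Plank and Schewior proved that a weighted round robin between three fixed orders of the tests is a $(3+2\sqrt2)$-approximation algorithm, and that a round robin between two of these orders is a $6$-approximation algorithm.

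We give one short, self-contained proof of both theorems. It also lowers the two ratios to $3+3/\sqrt2\approx5.121$ and $3$, respectively, so the adaptivity gap of SSC is at most $3$. The proof consists of a lemma that charges the cost of each test to one of its outcomes, the usual round-robin estimate, and the identity $2\max\{y,z\}=y+z+|y-z|$. As a by-product, the first lemma shows that a known adaptive algorithm is a $2$-approximation algorithm.
\end{abstract}

\section{Introduction}

The \emph{Stochastic Score Classification} (SSC) problem of Gkenosis et al.~\cite{GGHK18} asks how to assign a subject, such as a patient, to a risk class while spending little on tests. An instance has a set $N=\{1,\dots,n\}$ of tests. Paying $c_j\ge0$ reveals the outcome $x_j\in\{0,1\}$ of test $j$. The outcomes are independent, and $x_j=1$ (a \emph{success}, as opposed to a \emph{failure}) has probability $p_j\in(0,1)$. Integers $0=t_1<\dots<t_{B+1}=n+1$ define the \emph{score} $f(x)$ as the index $i$ with $t_i\le\lVert x\rVert_1<t_{i+1}$. A strategy conducts tests one at a time until their outcomes determine $f(x)$, and we want its expected cost to be small.

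A strategy is \emph{non-adaptive} if its order of tests is fixed in advance. Approximation ratios always refer to the best adaptive strategy. The ratio of a non-adaptive algorithm therefore also bounds the \emph{adaptivity gap}, the worst-case ratio between the best non-adaptive and the best adaptive expected cost.

Ghuge et al.~\cite{GGN22} obtained a constant ratio, even for a weighted version of SSC. Plank and Schewior~\cite{PS} obtained small constants by interleaving three orders: $\sigma_1$ sorts the tests by increasing $c_j/p_j$, $\sigma_0$ by increasing $c_j/(1-p_j)$, and $\sigma_\ch$ by increasing $c_j$. Their main theorem states that \ThreeR, the round robin between these orders with weights $1$, $1$, and $\sqrt2$, has ratio at most $3+2\sqrt2\approx5.828$. They also proved that \TwoR, the unweighted round robin between $\sigma_1$ and $\sigma_0$, has ratio at most $6$. Independently, Liu~\cite{Liu22} proved the ratio $6$ for \TwoR{} and for the unweighted version of \ThreeR. To our knowledge, $3+2\sqrt2$ has remained the best ratio known; see, e.g.,~\cite{BDHL26}.

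In this work, we derive all of these bounds for round robin, with smaller constants, from a single elementary argument.

\paragraph*{Our Contribution.}
Certifying the score $i$ means finding $t_i$ successes and $n+1-t_{i+1}$ failures. It is natural to make $\sigma_1$ responsible for the former and $\sigma_0$ for the latter. The obstacle is that conditioning on $f(x)=i$ distorts the probabilities. Plank and Schewior show by example that, under this condition, $\sigma_1$ can be a very poor way of finding $t_i$ successes.

Both earlier analyses get around this by means of an initial phase, which is paid for by comparison with the cheapest tests. After that phase, only one of the two requirements is open, and they invoke a theorem of Ben-Dov~\cite{BenDov81} on the case $B=2$. For \TwoR, which does not follow $\sigma_\ch$, both need further lemmas to show that the initial phase is still cheap.

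We observe that the obstacle disappears if $\sigma_1$ is compared with a strategy that has to meet \emph{both} requirements. Conditioned on $f(x)=i$, following $\sigma_1$ until enough successes are found costs no more in expectation than any strategy that determines the score (Lemma~\ref{lem:greedy}). This is consistent with the example of Plank and Schewior, in which any such strategy has to conduct all tests. We prove the lemma directly, by letting a test cost $c_j/p_j$ if it succeeds and nothing otherwise.

Now let $y$ and $z$ be the times at which the round robin meets the two requirements. It stops at time $\max\{y,z\}=(y+z+|y-z|)/2$. Each of $y$, $z$, and $|y-z|$ is a time spent waiting for a single requirement, so the lemma bounds each of them, in expectation, by the optimal cost. The round robin spends at most its total weight $W$ per unit of time, which gives the ratio $3W/2$.

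This is the entire analysis. It does not distinguish between \TwoR{} and \ThreeR, never looks at the cheapest tests, and relies on no result from the literature. In particular, Ben-Dov's theorem is not assumed; it is the case $B=2$ of Lemma~\ref{lem:greedy}. The same lemma also improves the ratio of an adaptive algorithm of Gkenosis et al.~\cite{GGHK22} from $B-1$ to $2$.

\paragraph*{Further Previous Work.}
Several of our ingredients have precedents. Treating each score separately goes back to the analysis of $k$-of-$n$ functions (the case $B=2$)~\cite{BenDov81,SB84} and is used in both~\cite{PS} and~\cite{Liu22}. Our term $|y-z|$ corresponds to the second phase in these two papers. Cost-sensitive round robin appears in~\cite{CFGKRS02,AHKU17}, and Lemma~\ref{lem:clock} is a version of the estimate used in~\cite{AHKU17,PS,Liu22}. That the decision to conduct a test is independent of its outcome is a standard tool, used for instance in~\cite{DHK16}. Moving the cost of an inspection onto its favorable outcomes is in the spirit of the analysis of Pandora's box by Kleinberg, Waggoner, and Weyl~\cite{KWW16}.

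For unit costs, Grammel et al.~\cite{GHKL22} give a non-adaptive $2$-approximation algorithm. For arbitrary costs, Nielsen et al.~\cite{NRS25} show that the adaptivity gap is $2$ when $B=2$.

\paragraph*{Overview of the Paper.}
Section~\ref{sec:prelim} defines the round-robin scheme and fixes notation. Section~\ref{sec:rr} contains the proof of the main theorem, and Section~\ref{sec:adaptive} the by-product on the adaptive algorithm. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

For $S\subseteq N$, we write $c(S):=\sum_{j\in S}c_j$ and denote the outcomes of the tests in $S$ by $x_S$. We fix an optimal strategy, which we may take to be deterministic, and let $O$ be the random set of tests it conducts. All ties below are broken in an arbitrary fixed way that does not depend on $x$.

The \emph{round-robin scheme} of~\cite{PS} takes orders $\sigma_h$ of $N$ and weights $\alpha_h>0$. It keeps a counter $C_h$ for each order, initially $0$. In each step, every order $\sigma_h$ proposes its first unconducted test, whose cost we call $\delta_h$. The scheme selects an $h$ minimizing $(C_h+\delta_h)/\alpha_h$, conducts the test proposed by $\sigma_h$, and adds $\delta_h$ to $C_h$. It stops once the score is determined. Algorithm \TwoR{} uses $\sigma_0,\sigma_1$ with $\alpha_0=\alpha_1=1$, and \ThreeR{} additionally uses $\sigma_\ch$ with $\alpha_\ch=\sqrt2$. Both clearly run in polynomial time.

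The selections do not depend on $x$, so the scheme is non-adaptive. For the analysis, we let it run through all $n$ tests. Let $S_k$ be the (deterministic) set of the first $k$ tests, and let the \emph{time} $T(k)$ be the value of $\max_h C_h/\alpha_h$ after $k$ steps. Then $T$ is non-decreasing and $T(0)=0$. Since each test is paid for by one counter,
\begin{equation}\label{eq:cost}
  c(S_k)\le W\cdot T(k),\qquad\text{where } W:=\sum_h\alpha_h .
\end{equation}

For the rest of the paper, fix a score $i\in\{1,\dots,B\}$, and let $F$ be the event $f(x)=i$. Set $a_1:=t_i$ and $a_0:=n+1-t_{i+1}$. For $u\in\{0,1\}$, call a set of tests \emph{$u$-complete} if at least $a_u$ of its members have outcome $u$. On $F$, the outcomes of a set determine the score if and only if the set is both $0$-complete and $1$-complete. Finally, for $S\subseteq N$, define
\[
  G_u(S):=\{\,j\in N\setminus S : \text{$S$ together with the tests preceding $j$ in $\sigma_u$ is not $u$-complete}\,\}.
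\]
On $F$, this is the set of tests that one conducts when starting from $S$ and following $\sigma_u$, skipping the tests in $S$, until a $u$-complete set is reached.

\section{Constant-Factor Approximations for SSC}
\label{sec:approx}

\subsection{Round Robin with Two or More Orders}
\label{sec:rr}

The following theorem contains the guarantees of~\cite{PS} for both of their algorithms.

\begin{theorem}\label{thm:main}
Consider a round robin of total weight $W$ whose orders include $\sigma_0$ and $\sigma_1$, each with weight~$1$. Its expected cost is at most $3W/2$ times that of the optimal strategy, even conditioned on any value of the score. In particular, the approximation ratio of \ThreeR{} is at most $3+3/\sqrt2<3+2\sqrt2$, and that of \TwoR{} is at most $3$.
\end{theorem}

Our first lemma says that, from any starting point, a single requirement can be met within the budget of the optimal strategy.

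\begin{lemma}\label{lem:greedy}
For every fixed $S\subseteq N$ and $u\in\{0,1\}$,
\[
  \E\big[\one_F\, c(G_u(S))\;\big|\;x_S\big]\le\E\big[\one_F\, c(O)\;\big|\;x_S\big].
\]
\end{lemma}

\begin{proof}
By the symmetry between successes and failures, let $u=1$. Fix $x_S$, take all expectations over the remaining outcomes, and write $G:=G_1(S)$. For $j\notin S$, let $\Delta_j:=\one_{j\in G}-\one_{j\in O}$. This does not depend on $x_j$: the definition of $j\in G$ involves only other tests, and a strategy decides to conduct $j$ before it sees $x_j$. We claim that
\begin{equation}\label{eq:charge}
  \E[\one_F\,\Delta_j]\le\E[\one_F\,\Delta_j\,x_j/p_j].
\end{equation}
To see this, fix all outcomes except $x_j$, and let $e_0$ and $e_1$ be the values of $\one_F$ for $x_j=0$ and $x_j=1$. The two sides of~\eqref{eq:charge} become $\Delta_j\,(p_je_1+(1-p_j)e_0)$ and $\Delta_j\,e_1$, so we need $\Delta_j\,(e_1-e_0)\ge0$.
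\begin{itemize}
  \item If $e_1>e_0$, then the tests other than $j$ have only $a_1-1$ successes. Hence $j\in G$ and $\Delta_j\ge0$.
  \item If $e_1<e_0$, then the score cannot be determined without $x_j$. Hence $j\in O$ and $\Delta_j\le0$.
\end{itemize}
This proves~\eqref{eq:charge}. Multiplying by $c_j$ and summing over $j\notin S$ gives
\[
  \E\big[\one_F\,\big(c(G)-c(O\setminus S)\big)\big]
  \le\E\Bigg[\one_F\,\Bigg(\sum_{j\in G:\,x_j=1}\frac{c_j}{p_j}\;-\sum_{j\in O\setminus S:\,x_j=1}\frac{c_j}{p_j}\Bigg)\Bigg].
\]
Let $d\ge0$ be the number of successes that $S$ lacks to be $1$-complete. On $F$, the first sum consists of the $d$ smallest ratios $c_j/p_j$ among the successes outside $S$. The second sum consists of at least $d$ of these ratios, because $O$ is $1$-complete. So the right-hand side is at most $0$, and the lemma follows from $c(O\setminus S)\le c(O)$.
\end{proof}

On $F$, let $\tau_u$ be the least $k$ for which $S_k$ is $u$-complete. The second lemma is deterministic. It says that the round robin meets a requirement no later than $\sigma_u$ would on its own.

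\begin{lemma}\label{lem:clock}
On $F$, for every $u\in\{0,1\}$ and $0\le k\le\tau_u$, we have $T(\tau_u)-T(k)\le c(G_u(S_k))$.
\end{lemma}

\begin{proof}
Let $G:=G_u(S_k)$, and consider any of the steps $k+1,\dots,\tau_u$. Since $S_k\cup G$ is $u$-complete, some test in $G$ is still unconducted when this step begins. Moreover, $G$ is a prefix of what remained of $\sigma_u$ after step $k$. Thus the test that $\sigma_u$ now proposes and the tests charged to $C_u$ after step $k$ are distinct members of $G$. As $\alpha_u=1$, we get $C_u+\delta_u\le T(k)+c(G)$. By the selection rule, the one counter $C_h$ updated in this step then satisfies $C_h/\alpha_h\le T(k)+c(G)$ after the update. So none of these steps raises the time above $T(k)+c(G)$.
\end{proof}

It remains to apply each lemma three times.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be the least $k$ for which $S_k$ is $0$-complete or $1$-complete. It exists for every $x$, as $a_0+a_1\le n$. Let $v:=1$ if $S_\mu$ is $0$-complete, and $v:=0$ otherwise. On $F$, we have $\mu=\tau_{1-v}\le\tau_v$, so the round robin stops after step $\tau_v$. Lemma~\ref{lem:clock}, with $k=0$ twice and with $k=\mu$ once, shows that on $F$
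\begin{align*}
  2\,T(\tau_v)&=T(\tau_0)+T(\tau_1)+\big(T(\tau_v)-T(\mu)\big)\\
  &\le c(G_0(\emptyset))+c(G_1(\emptyset))+c(G_v(S_\mu)).
\end{align*}
After multiplication by $\one_F$, each of the last three terms has expectation at most $\E[\one_F\,c(O)]$. For the first two, this is Lemma~\ref{lem:greedy} with $S=\emptyset$. For the third, note that $x_{S_k}$ determines whether $\mu=k$ and, if so, also determines $v$. We may therefore apply Lemma~\ref{lem:greedy} with $S=S_k$ and $u=v$ to every $k$ and every value of $x_{S_k}$ that yields $\mu=k$, and average over these cases. Together with~\eqref{eq:cost}, we obtain
\[
  \E\big[\one_F\,c(S_{\tau_v})\big]\le W\cdot\E\big[\one_F\,T(\tau_v)\big]\le\frac{3W}{2}\cdot\E\big[\one_F\,c(O)\big].
\]
This is the conditional claim, and summing over all scores $i$ gives the unconditional one. Finally, $W=2+\sqrt2$ for \ThreeR{} and $W=2$ for \TwoR.
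\end{proof}

\subsection{An Adaptive Algorithm}
\label{sec:adaptive}

This subsection records a second consequence of Lemma~\ref{lem:greedy}. The following strategy of Salloum, Breuer, and Ben-Dov~\cite{BenDov81,SB84} decides whether $\lVert x\rVert_1\ge t$. Start with $S=\emptyset$. While $S$ contains $s_1<t$ successes and $s_0<n+1-t$ failures, conduct and add to $S$ a test that is
\begin{itemize}
  \item among the first $t-s_1$ tests of $\sigma_1$ outside $S$, and
  \item among the first $n+1-t-s_0$ tests of $\sigma_0$ outside $S$.
\end{itemize}
Such a test exists because the two numbers are positive and sum to $|N\setminus S|+1$. The algorithm of Gkenosis et al.~\cite{GGHK22} runs this strategy for $t=t_2,\dots,t_B$. It stores the outcomes, so that no test is paid for twice.

\begin{theorem}\label{thm:adaptive}
This algorithm is a $2$-approximation algorithm for SSC.
\end{theorem}

\begin{proof}
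Suppose that $F$ occurs and that the run for threshold $t$ picks test $j$. If $t\le t_i$, then the tests preceding $j$ in $\sigma_1$ include at most $s_1$ successes in $S$ and fewer than $t-s_1$ tests outside $S$. So they contain fewer than $t\le a_1$ successes, which means that $j\in G_1(\emptyset)$. Otherwise $t\ge t_{i+1}$. Symmetrically, the tests preceding $j$ in $\sigma_0$ then contain fewer than $n+1-t\le a_0$ failures, and $j\in G_0(\emptyset)$. Hence the algorithm pays at most $c(G_0(\emptyset))+c(G_1(\emptyset))$ on $F$. Now apply Lemma~\ref{lem:greedy} to both terms and sum over $i$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

By Theorem~\ref{thm:main} and the lower bound of Nielsen et al.~\cite{NRS25}, the adaptivity gap of SSC lies between $2$ and~$3$. We do not know whether our analysis of \TwoR{} is tight; a ratio of $2$ would determine the gap exactly. It would also be interesting to know whether a similarly short argument gives a small constant for the weighted version of SSC studied in~\cite{GGN22}.

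\end{document}
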